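\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{runningexample}[theorem]{Running Example}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\bo}{\boldsymbol}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Card}{Card}

\title{Regularity of the factor complexity in abstract numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

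\begin{abstract}
Charlier, Cisternino and Stipulanti proved that the factor complexity of an automatic sequence is a regular sequence whenever addition is recognizable in the underlying abstract numeration system. For every system $\cS$ and every dimension $d$, we replace this hypothesis by a necessary and sufficient one. For $d\ge4$, addition must be recognizable. For $d=2$ and $d=3$, the only further systems are those built on a slender language. For $d=1$, the right condition is that the gaps of every recognizable set form a recognizable set. We then make this last condition explicit, except when a power of the growth rate is a Salem number. For certain systems of that kind, we show that it is equivalent to Schmidt's conjecture on periodic $\beta$-expansions.
\end{abstract}

\section{Introduction}

The factor complexity of a sequence counts its distinct blocks of each size. In an integer base $b$, the factor complexity of a $b$-automatic sequence is $b$-regular~\cite{CRS}, and even $b$-synchronized~\cite{GSS}. Abstract numeration systems~\cite{LR} provide a much wider setting, in which the automatic sequences are exactly the morphic words~\cite{RM}. Charlier, Cisternino and Stipulanti~\cite[Section~7.4]{CCS} extended the regularity result to this setting, in any dimension, under the hypothesis that addition is recognizable. As in~\cite{PeS}, we call such systems \emph{addable}.

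Pisot numeration systems are addable~\cite{BH,FS}, and so are Dumont--Thomas systems of Pisot substitutions~\cite{CCDO}, but many systems are not~\cite{LR}. Without addition, the growth of the factor complexity is studied in~\cite{MPR}. For the related notion of boundary sequence, Rigo, Stipulanti and Whiteland~\cite{RSW} give both positive and negative examples in non-addable systems. We know of no earlier work that weakens the hypothesis of the theorem of~\cite{CCS}, or that shows it to be needed.

In this paper, we determine all the systems $\cS$ for which the conclusion of that theorem holds in $(\cS,\ldots,\cS)$. The answer, given in Theorem~\ref{main}, depends on the dimension. It includes non-addable systems in dimensions $1$, $2$ and $3$, and none from dimension $4$ on. In these new cases the equality of two factors need not be recognizable, so the argument of~\cite{CCS} does not apply. Theorem~\ref{explicit} makes the unidimensional criterion explicit outside the Salem case. We do not treat tuples made of different systems. We do not settle Schmidt's conjecture either: Theorem~\ref{schmidt} shows that instances of it are instances of our criterion.

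Here is the plan. Section~\ref{prel} collects the background, and Section~\ref{gap} states the main results. Dimension $1$ is treated in Section~\ref{poly} for polynomial languages and in Section~\ref{expo} for exponential ones. Section~\ref{pisot} compares our criterion with addability. Section~\ref{higher} deals with higher dimensions.

\section{Preliminaries}\label{prel}

\subsection{Abstract numeration systems}

We fix an abstract numeration system $\cS=(L,A,<)$. Thus $L\subseteq A^*$ is an infinite regular language, $\rep(n)$ is its $n$-th word in radix order, and $\val=\rep^{-1}$. Tuples are represented by padding on the left with a symbol $\#$. A subset of $\N^d$ is \emph{recognizable} if its representations form a regular language. A partial map is \emph{synchronized} if its graph is recognizable. A sequence with finitely many values is \emph{automatic} if its fibers are recognizable. For $\mathbb K=\N$ or $\Z$, a sequence $f\colon\N^d\to\mathbb K$ is \emph{$\mathbb K$-regular} if the series $\sum_{\bo n}f(\bo n)\rep(\bo n)$ is $\mathbb K$-recognizable.

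The factor of $f$ of size $\bo s$ at position $\bo p$ is the map $\bo i\mapsto f(\bo p+\bo i)$ on the box $\prod_j[0,s_j)$. The number of distinct factors of size $\bo s$ is $\rho_f(\bo s)$. For a word $x$, we write $x[p,q]=x[p]\cdots x[q]$. We let $\chi(\cdot)\in\{0,1\}$ denote the truth value of a condition. The following facts from~\cite{CCS,LR} are used freely.
\begin{enumerate}
\item[(T1)] The order, the congruences and the translations by constants are recognizable. Recognizable sets are closed under first-order definitions.
\item[(T2)] If $X$ is recognizable, then $\bo n\mapsto\Card\{\bo n'\colon(\bo n,\bo n')\in X\}$ is $\N$-regular, provided that its values are finite. We call it a \emph{counting function}.
\item[(T3)] The $\mathbb K$-regular sequences are closed under linear combinations, shifts, finite modifications, fixing a coordinate, and multiplication by the characteristic sequence of a recognizable set. A bounded $\Z$-regular sequence is automatic.
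\end{enumerate}

\subsection{Growth, thin sets and rays}

We need the following fact~\cite[Chapter~8]{BR}.
\begin{enumerate}
\item[(T4)] If $(a_k)$ is $\N$-rational, then there is $m$ such that each $(a_{mk+i})_k$ is eventually either a polynomial or an exponential polynomial with a strictly dominant root $\lambda>1$. So it is eventually zero or equivalent to some $ck^b\lambda^k$ with $b\in\N$ and $\lambda\ge1$, and it is eventually constant or strictly increasing.
\end{enumerate}
Let $\sv(\ell)$ be the number of words of $L$ of length at most $\ell$. Then $\sv(\ell)\asymp\ell^b\theta^\ell$ for some $b\in\N$ and some \emph{growth rate} $\theta\ge1$. The language is \emph{polynomial} if $\theta=1$ and \emph{exponential} otherwise. It is \emph{slender} if it has boundedly many words of each length, that is, if $\sv(\ell)=O(\ell)$. For a state $q$ of an accessible complete DFA accepting $L$, we let $\su_q(j)$ be the number of words of length $j$ accepted from $q$.

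A recognizable subset of $\N^e$ is \emph{thin} if its language of representations is slender. A \emph{ray of step $h$} is a sequence that is either constant or of the form $r_k=\val(uv^kw)$, with $uv^*w\subseteq L$ and $|v|=h\ge1$. A slender regular language is a finite union of languages $uv^*w$~\cite{PS}. Hence the thin sets are the finite unions of sets $\{(r^1_k,\ldots,r^e_k)\colon k\in\N\}$, where $r^1,\ldots,r^e$ are rays of a common step. Two rays of the same step are eventually comparable. If $r\le r'$ are such rays, then $r'-r$ is $\N$-rational by (T2).

To \emph{refine} finitely many sequences is to replace $k$ by $Mk+i$, for some $M$ and for $M$ consecutive values of $i$, each treated separately. Only finitely many terms are lost, and a step $h$ becomes $Mh$. The increasing enumeration of an infinite thin subset of $\N$ becomes a ray after refinement. Indeed, such a set is a finite union of rays of a common step, and these eventually interlace in a fixed order.

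\section{The gap property and the main results}\label{gap}

If $Y\subseteq\N$ is infinite and $p\in Y$, we let $p^+$ be the next element of $Y$. The \emph{gap} at $p$ is $g(p)=p^+-p$.

\begin{definition}
The system $\cS$ has the \emph{gap property} if the set of gaps of every infinite recognizable subset of $\N$ is recognizable. It satisfies $(R_d)$ if $\rho_f$ is $\N$-regular for every automatic sequence $f$ on $\N^d$.
\end{definition}

\begin{theorem}\label{main}
Let $\cS$ be any abstract numeration system.
\begin{enumerate}
\item $(R_1)$ holds if and only if $\cS$ has the gap property.
\item For $d\in\{2,3\}$, $(R_d)$ holds if and only if $\cS$ is addable or $L$ is slender.
\item For $d\ge4$, $(R_d)$ holds if and only if $\cS$ is addable.
\end{enumerate}
Whenever $(R_d)$ fails, the factor complexity of some automatic sequence on $\N^d$ is not even $\Z$-regular.
\end{theorem}

\begin{theorem}\label{explicit}
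If $L$ is polynomial, then $(R_1)$ holds if and only if $\sv(\ell)=O(\ell^2)$. If $L$ is exponential and no power of $\theta$ is a Salem number, then $(R_1)$ holds if and only if $\cS$ is addable.
\end{theorem}

\begin{runningexample}
The system built on $a^*b^*$ has $\sv(\ell)=\binom{\ell+2}2$. We will see that it satisfies $(R_1)$ but not $(R_2)$. In comparison, $a^*$ satisfies $(R_3)$ but not $(R_4)$, and $a^*b^*c^*$ does not satisfy $(R_1)$.
\end{runningexample}

\begin{lemma}\label{gaps}
Let $Y\subseteq\N$ be infinite and recognizable. There are a thin set $Z$ of pairs of consecutive elements of $Y$ and a synchronized map $Y\to Z$ that sends each $p$ to a pair whose difference is $g(p)$.
\end{lemma}

\begin{proof}
The pairs $(p,p^+)$ whose representations have different lengths form a thin set, and we keep them. Otherwise, write the representations as $zs$ and $zs'$, where $z$ is the longest common prefix. Let $q$ be the state reached by $z$ in the product of DFAs for $L$ and $\rep(Y)$, and fix one word $z_q$ reaching $q$. Then $z_qs$ and $z_qs'$ represent consecutive elements of $Y$ with the same difference, and replacing $z$ by $z_q$ is synchronized. The word $s$ is the greatest word with its length and first letter such that $z_qs\in\rep(Y)$. So the resulting pairs form a thin set.
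\end{proof}

\begin{proposition}\label{nec}
The gap property is equivalent to the following condition.
\begin{equation}\tag{G}
\text{For all rays $r\le r'$ of the same step, $\{r'_k-r_k\colon k\in\N\}$ is recognizable.}
\end{equation}
It holds as soon as $\rho_x$ is $\Z$-regular for every automatic word $x$.
\end{proposition}

\begin{proof}
Condition (G) implies the gap property by Lemma~\ref{gaps}. We show that each of the two other hypotheses implies (G). We may assume that $r$ is not constant. By refining and using (T4), we may assume that $r'_k-r_k$ and $r_{k+1}-r'_k$ are positive and strictly increasing, since the case where the former is constant is trivial. (After a refinement, the latter sequence is a sum of shifts of both.) Refining again and adding constants, we may assume that $r_k\equiv0$ and $r'_k\equiv1\pmod3$.

Let $y_0<y_1<\cdots$ list the recognizable set of all $r_k$ and $r'_k$. Its gaps congruent to $1$ modulo $3$ are exactly the $r'_k-r_k$. So the gap property implies (G).

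Now let $x$ have the letter $1$ at each $r_k$, the letter $2$ at each $r'_k$, and $0$ elsewhere. There are $2n+1$ factors of length $n$ with at most one nonzero letter. Every other factor occurs only once. Sorting those by their first nonzero letter, and setting $y_{-1}=-1$, we get
\[
\rho_x(n)=2n+1+\sum_{i\ge0}\big(\max(0,n-y_{i+1}+y_i)-\max(0,n-y_{i+1}+y_{i-1})\big).
\]
For $i\ge1$, the number $y_{i+1}-y_{i-1}$ is divisible by $3$. Hence, for large $n\equiv1\pmod 3$, the second difference $\rho_x(n+1)-2\rho_x(n)+\rho_x(n-1)$ is $1$ if $n$ is one of the $r'_k-r_k$, and $0$ otherwise. We conclude by (T3).
\end{proof}

\section{Polynomial numeration languages}\label{poly}

\begin{lemma}\label{presb}
If $X$ is Presburger definable and $n\mapsto\Card\{\bo n'\colon(n,\bo n')\in X\}$ takes finite values, then this function of $n\in\N$ is a counting function in every system $\cS$.
\end{lemma}

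\begin{proof}
Such a function is eventually a quasi-polynomial~\cite{W}. So on each progression $n=n_0+Mk$, for suitable $M$ and large $n_0$, it is a combination of binomial coefficients $\binom kj$ with coefficients in $\N$. Now $\binom kj$ counts the tuples $n_1<\cdots<n_j<n$ in $n_0+M\N$.
\end{proof}

\begin{theorem}\label{thpoly}
Suppose that $\sv(\ell)\asymp\ell^D$. If $D\le2$, then $(R_1)$ holds. If $D\ge3$, then the gap property fails.
\end{theorem}

\begin{proof}
Let $D\ge3$. For suitable $m$, the gaps of the recognizable set $\{\sv(mk)\colon k\in\N\}$ are eventually given by a polynomial of degree $D-1$. The number of gaps less than $\sv(\ell)$ has order $\ell^{D/(D-1)}$. The exponent is not an integer, so the set of gaps is not recognizable by (T4); compare with~\cite{CR}.

Let $D\le2$ and let $x$ be automatic. We first observe that $x$ is multilinear, as in~\cite{Sm}. Take a trim DFA for $L$ that also outputs $x$. Its cycles are disjoint and no path meets three of them~\cite{SYZS}. Let $W(q,j)$ be the word of outputs on the words of length $j$ accepted from $q$, in lexicographic order. If no path from $q$ meets two cycles, then $W(q,j)$ is eventually periodic in $j$. So for suitable $m$, every $q$ on a cycle and every large $j$, we have $W(q,j+m)=U\,W(q,j)\,U'$, where $U$ and $U'$ depend only on $q$ and $j\bmod m$. It follows that $x=B_0B_1B_2\cdots$, where
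\[
B_k=u_0v_1^ku_1\cdots v_r^ku_r\qquad(k\ge1)
\]
for fixed words $u_i$ and fixed nonempty words $v_i$.

We may assume that $x$ is not ultimately periodic. Let $P$ be a common multiple of the $|v_i|$, and let $y_0<y_1<\cdots$ be the positions $y$ with $x[y]\ne x[y+P]$. In late blocks, they lie at fixed offsets from the words $u_i$. So each late block contains the same number $e\ge1$ of them, and $y_{i+e}$ is the copy of $y_i$ in the next block. Therefore $S_i=y_{i+e}-y_i$ satisfies $S_i\le S_{i+1}$ and $S_i<S_{i+e}$ for large $i$.

Suppose that a factor occurs twice and that one occurrence meets very many blocks. Then there are large $i<i'$ with $S_{i+t}=S_{i'+t}$ for $0\le t\le e$. Monotonicity gives $S_i=S_{i+e}$, a contradiction. So all occurrences of repeated factors meet boundedly many blocks.

Encode a position by a pair $(k,i)$, meaning the $i$-th letter of $B_k$. The letter at $(k,i)$ is Presburger definable, and $|B_k|$ is affine in $k\ge1$. By the previous bound, the property ``the factor of length $n$ at $(k,i)$ has no earlier occurrence'' is Presburger definable. Lemma~\ref{presb} applies.
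\end{proof}

\section{Exponential numeration languages}\label{expo}

Throughout this section, $L$ is exponential and $\cS$ has the gap property. We prove $(R_1)$ with the help of three ingredients.

\subsection{First ingredient: the arithmetic of rays}

\begin{lemma}\label{arith}
After refinement, the sum and the nonnegative difference of two rays of the same step are rays of that step.
\end{lemma}

\begin{proof}
A sum can be written $R-((R-r)-r')$, where $R$ is a large enough ray. So we consider $\delta=r'-r\ge0$, where $r$ and $r'$ have step $h$. By (T4), we may assume that $\delta$ is strictly increasing, and that either $\delta_k\asymp\sv(hk)$ or $\delta_k=o(\sv(hk))$.

In the first case, $|\rep(\delta_k)|=hk+O(1)$. The set of the $\delta_k$ is recognizable by (G), hence thin. So $\delta$ becomes a ray after refinement, and the lengths show that its step is the right one.

We now exclude the second case. Call a state $q$ of a DFA for $L$ \emph{heavy} if $\su_q(j)$ is not $o(\sv(j))$. The initial state is heavy, and each heavy state has a heavy successor. Consider a terminal strongly connected component of the graph induced on the heavy states. If it were a single cycle, of length $t$, its states would satisfy $\su_q(j+t)=\su_q(j)+o(\sv(j))$. They would not be heavy, since $\sv$ grows exponentially. So some heavy state has two loops $v<v'$ of the same length.

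Take powers of these loops and refine $r$ and $r'$. We obtain a ray $R_k=\val(uv^kw)$ of the same step $h$ as $r$ with the following property: for each fixed $i$, the number of words of $L$ of length $|uv^kw|$ that begin with $uv^iv'$ has order $\sv(hk)$. The ray $r$ is not constant, so we may shift $r$ and $r'$ until $r\ge2R$. By the first case, applied twice, $R+\delta=r'-(r-R)$ becomes a ray after refinement.

Since $\delta_k=o(\sv(hk))$, for each $i$ and all large $k$ the word $\rep(R_k+\delta_k)$ has length $|uv^kw|$ and begins with $uv^i$. As these words come from a ray, they differ from $uv^kw$ only in a suffix of bounded length. So $\delta$ is bounded, a contradiction.
\end{proof}

Lemmas~\ref{gaps} and~\ref{arith} have the following consequence.

\begin{corollary}\label{sync}
On every infinite recognizable set, the gap function $g$ is synchronized. If it is unbounded, then there is $c>0$ such that $g(p)\ge cp^+$ for infinitely many $p$.
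\end{corollary}

\subsection{Second ingredient: cells and powers}

Fix an automatic word $x$ and a DFA for $L$ that also outputs $x$. The \emph{cells of level $j$} are the initial cell $[0,\sv(j))$ and the nonempty sets $\val(uA^j\cap L)$ with $u\in A^+$. They partition $\N$ into intervals of size $O(\sv(j))$, and each is a union of cells of level $j-1$. The \emph{type} of a cell is the state reached by $u$, with a special type for the initial cell. The type and the level determine the word that $x$ carries on the cell.

For fixed $u$, the pairs of endpoints of the cells $\val(uA^j\cap L)$ form a thin set. By Lemma~\ref{arith}, there are $m$ and $j_0$ such that, on each residue class of levels $j\ge j_0$ modulo $m$, each $\su_q(j)$ is either constant, or positive and of order $\sv(j)$. The cells are called \emph{small} or \emph{large} accordingly, and the initial cell is large. We take $m$ to be a multiple of the lengths of all simple cycles, and we only consider levels $j\ge j_0$. A large cell contains a large cell of each lower level. The sequence of types of the cells of level $j$ depends only on $j\bmod m$.

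\begin{lemma}\label{cells}
The number of consecutive small cells is bounded, uniformly in the level. In particular, an interval of length $O(\sv(j))$ meets $O(1)$ cells of level $j$.
\end{lemma}

\begin{proof}
It suffices to treat one level $i$ in each residue class. The union $Y$ of the large cells of level $i$ is recognizable and infinite. Suppose that its gaps are unbounded. Take a large $p$ with $g(p)\ge cp^+$, as in Corollary~\ref{sync}, and let $\ell=|\rep(p^+)|$. For a suitable constant $C$, the cells of level $\ell-C$ have size less than $g(p)/4$, and only $O(1)$ of them meet $[0,p^+]$. So one of the cells lying strictly between $p$ and $p^+$ is large. It contains a large cell of level $i$, which is absurd.
\end{proof}

The next lemma adapts an argument that is standard for linearly recurrent words~\cite{DHS}.

\begin{lemma}\label{powers}
Every factor of $x$ of length $n$ occurs in a prefix of length $O(n)$. Moreover, there are $N\ge2$ and $P\ge1$ such that every factor with a period $\pi$ and of length at least $N\pi$ has period $P$.
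\end{lemma}

\begin{proof}
Let $i$ be the least level with $\sv(i)\ge n$. A factor of length $n$ lies in $O(1)$ consecutive cells of level $i$. There are only $m$ sequences of types, so the same pattern of types appears among the first $O(1)$ cells. This proves the first claim.

Let $w$ have period $\pi$, with $|w|\ge N\pi$ and $N$ large. By Lemma~\ref{cells}, an occurrence of $w$ contains a large noninitial cell of a level $j$ with $\sv(j)\asymp|w|$. Going down a bounded number of levels, we may assume that its type $q$ lies on a cycle. For $l\equiv j\pmod m$, let $W_l$ be the word carried by the cells of type $q$ and level $l$. Then $W_l$ is a factor of $W_{l+m}$.

Let $i\equiv j\pmod m$ be the least level with $\sv(i)\ge\pi$. The sequence of types of level $i$ that makes up $W_{i+mk}$ depends only on $q$, $k$ and $j\bmod m$, and it is a factor of the next such sequence. So all patterns of bounded length already appear for a bounded $k$. For $N$ large enough, it follows that every factor of length $\pi+1$ of any $W_l$ occurs in $W_j$, and that $|W_j|\ge2\pi$. Thus all the $W_l$ have period $\pi$.

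Their least common period $\pi_0\le\pi$ depends only on $q$ and $j\bmod m$. By the theorem of Fine and Wilf, $W_j$ has period $\gcd(\pi,\pi_0)$, and hence so has $w$. We take for $P$ a common multiple of the finitely many possible values of $\pi_0$.
\end{proof}

We now erase the periodic parts of $x$. Define an automatic word $z$ by letting $z[0]$ be a new letter $\$$, and by
\[
z[p+1]=\begin{cases}0&\text{if }x[p]=x[p+P],\\ x[p,p+P]\ \text{(seen as one nonzero letter)}&\text{otherwise.}\end{cases}
\]
The factor $x[p,p+n+P-1]$ determines $z[p+1,p+n]$. The converse holds if $z[p+1,p+n]\notin0^*$, since we can propagate in both directions from a nonzero letter. The number of factors of $x$ of length $n+P$ with period $P$ is nonincreasing in $n$. Hence
\begin{equation}\label{xz}
\rho_x(n+P)-\rho_z(n)\text{ is eventually constant.}
\end{equation}
A period $\pi$ of a factor $z[p+1,p+n]\notin 0^*$ with $n\ge2\pi$ lifts to the corresponding factor of $x$. So Lemma~\ref{powers} gives:
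\begin{equation}\label{zero}
\text{every factor of $z$ with a period $\pi$ and of length at least $N\pi$ lies in $0^*$.}
\end{equation}
If $z$ ends with $0^\omega$, then $\rho_x$ is eventually constant. So we assume that $Y=\{p\colon z[p]\ne0\}$ is infinite. From now on, cells refer to $z$.

\subsection{Third ingredient: recognizing the equality of factors}

The next lemma combines the Myhill--Nerode theorem for automata with advice~\cite{KRSZ} with the known device of choosing an ultimately periodic advice; see~\cite{AGR}. Let $\Sigma=(A\cup\{\#\})^e$.

\begin{lemma}\label{advice}
Let $E\subseteq\N^e$ be the only relation satisfying a given first-order sentence built from $E$ and recognizable predicates. Suppose that the number of distinct sets
\[
E_{\bo u,j}=\{\bo w\in\Sigma^j\colon\bo{uw}\in\bo\#^*\rep(E)\},\qquad\bo u\in\Sigma^*,
\]
is bounded independently of $j$. Then $E$ is recognizable.
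\end{lemma}

\begin{proof}
Number these sets for each $j$. Let $\alpha_j$ record the transitions $(E_{\bo u,j+1},\bo a)\mapsto E_{\bo{ua},j}$ and the number of $E_{\varepsilon,j}$, and let $\alpha_0$ also record which set contains $\varepsilon$. This gives an infinite word over a finite alphabet.

Any word $\alpha$ over this alphabet defines a relation $E_\alpha$, by running the recorded transitions. When integers are coded by their reversed representations, $E_\alpha$ is definable from $\alpha$ in the monadic second-order logic of $(\N,<)$. By B\"uchi's theorem~\cite{Bu}, the words $\alpha$ such that $E_\alpha$ satisfies the sentence form an $\omega$-regular language. It is nonempty, so it contains an ultimately periodic word $\alpha$. Then $E=E_\alpha$ is recognizable.
\end{proof}

\begin{proposition}\label{equal}
The relation
\[
E=\{(p,q,p',q')\in Y^4\colon p\le q,\ p'\le q',\ z[p,q]=z[p',q']\}
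\]
is recognizable.
\end{proposition}

\begin{proof}
For $p\le q$ and $p'\le q'$ in $Y$, the tuple $(p,q,p',q')$ is in $E$ if and only if $z[p]=z[p']$ and one of the following holds:
\begin{itemize}
\item $p=q$ and $p'=q'$;
\item $p<q$, $p'<q'$, $g(p)=g(p')$ and $(p^+,q,(p')^+,q')\in E$.
\end{itemize}
This characterizes $E$, and $g$ is synchronized by Corollary~\ref{sync}. It remains to bound the number of sets $E_{\bo u,j}$ for $j\ge j_0$.

A nonempty $E_{\bo u,j}$ describes the trace of $E$ on a product $I\times J\times I'\times J'$ of cells of level $j$. It is determined by their types and by this trace, in coordinates relative to the cells. Let $H=O(\sv(j))$ bound the size of the cells, and let $K=(2N+2)H$. The \emph{context} of a cell is the sequence of types of the cells within distance $K+2H$ of it, with its own place marked. By Lemma~\ref{cells}, there are $O(1)$ contexts.

If $\min J-\max I<K$, then $J$ lies in the context of $I$, and $J'$ lies in that of $I'$. The contexts, together with the places of $J$ and $J'$ in them, determine the trace.

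Now let $\min J-\max I\ge K$. We claim that at most one shift $t=p'-p$ is compatible with
\begin{equation}\label{left}
p\in I\cap Y,\qquad p'\in I',\qquad z[p,p+K]=z[p',p'+K].
\end{equation}
Suppose that $p_1\le p_2$ give two shifts $t_1\ne t_2$. Then $z[p_2,p_1+K]$ occurs at $p_2+t_1$ and at $p_2+t_2$, so it has period $|t_1-t_2|<2H$. It begins with a nonzero letter and is longer than $2NH$, which contradicts~\eqref{zero}. In the same way, at most one shift $q'-q$ is compatible with
\begin{equation}\label{right}
q\in J\cap Y,\qquad q'\in J',\qquad z[q-K,q]=z[q'-K,q'].
\end{equation}
Every tuple of the trace satisfies~\eqref{left} and~\eqref{right}. Conversely, fix a tuple $(p_0,q_0,p_0+t,q_0+t)$ of the trace. Any tuple satisfying~\eqref{left} and~\eqref{right} has $p'-p=q'-q=t$. Moreover, $z[i]=z[i+t]$ on $[p,p+K]\cup[p_0,q_0]\cup[q-K,q]$, which contains $[p,q]$. So a nonempty trace is defined by~\eqref{left} and~\eqref{right}, and is determined by the four contexts. Lemma~\ref{advice} applies.
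\end{proof}

\subsection{Application to factor complexity}

\begin{theorem}\label{thexpo}
If $L$ is exponential and $\cS$ has the gap property, then $(R_1)$ holds. Moreover, the first difference of the factor complexity of every automatic word is automatic.
\end{theorem}

\begin{proof}
We use Cassaigne's method of bispecial factors~\cite{Ca97}. For a nonempty factor $w$ of $z$, let $\mu(w)$ be one plus the number of factors $cwc'$, minus the numbers of factors $cw$ and $wc'$, where $c,c'$ range over the letters. Then
\begin{equation}\label{cass}
\rho_z(n+2)-2\rho_z(n+1)+\rho_z(n)=\sum_{|w|=n}\mu(w).
\end{equation}
Call $w$ a \emph{maximal repeat} if it has two occurrences that are preceded by distinct letters and followed by distinct letters. For any other $w$, we have $\mu(w)=0$. This is clear if $w$ contains $\$$, and otherwise the bipartite graph of the extensions $cwc'$ is a star.

We claim that there are $O(1)$ maximal repeats $w\notin0^*$ with $n\le|w|\le2n$. By Lemma~\ref{powers} applied to $z$, we may choose the two occurrences at positions $s$ and $s+t$ of size $O(n)$. Then $[s,s+|w|)$ is a maximal interval on which $z[i]=z[i+t]$. So $w$ is determined by $t$ and by any point of this interval.

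If $w$ contains $0^{\lceil n/2\rceil}$, then some nonzero letter of $w$ is adjacent to such a run. In each of the two occurrences there are $O(1)$ possible positions for this letter, and they determine $w$. Now consider two maximal repeats that do not contain $0^{\lceil n/2\rceil}$. Suppose that their values of $s$, and their values of $t$, differ by less than $n/(4N)$. Their intervals overlap in at least $3n/4$ positions. If the shifts were different, their difference would be a period of the overlap, which contradicts~\eqref{zero}. So the two repeats are equal, and the claim follows from the pigeonhole principle.

Encode each factor $w\notin0^*$ by the tuple $(a,p,q,b)$ such that $w=0^az[p,q]0^b$, where $p,q\in Y$ and $p$ is the first occurrence of $z[p,q]$. The set of codes and the possible extensions of each coded factor are first-order definable from $E$ and $g$. So are the extensions of $0^n$. Hence $\mu$ is an automatic function of the code, $\mu(0^n)$ is an automatic function of $n$ (taken to be zero if $0^n$ does not occur), and the set $Z$ of codes of maximal repeats is recognizable.

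By Lemma~\ref{powers}, the largest entry of the code of a long factor $w$ has order $|w|$. So the claim shows that $Z$ is thin. By Lemma~\ref{arith}, the length $a+(q-p)+b+1$ is a synchronized function on $Z$. Summing~\eqref{cass} and using (T2), we see that $\rho_z(n+1)-\rho_z(n)$ is $\Z$-regular.

We have $\rho_z(n)=O(n)$ by Lemma~\ref{powers}, and a linear factor complexity has bounded first difference~\cite{Ca96}. So this first difference is automatic. By~\eqref{xz}, so is $\Delta(n)=\rho_x(n+1)-\rho_x(n)\ge0$. Finally, $\rho_x(n)=1+\Card\{(i,j)\colon i<n,\ j<\Delta(i)\}$ is $\N$-regular.
\end{proof}

\section{Pisot and Salem growth rates}\label{pisot}

Let $o$ be the least letter of $A$. For any $z\in A^*$, let $\rk(z)$ be the number of words of $L$ that precede $z$ in radix order. This extends $\val$. If $q_0$ is the initial state of a DFA for $L$, then
\begin{equation}\label{rank}
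\rk(zo^\ell)=\sv(\ell-1)+\sum_{z'<_{\rm rad}z}\su_{q_0z'}(\ell).
\end{equation}
The next lemma is a form of the classical argument of bounded carries~\cite{BH,CCDO,FS}.

\begin{lemma}\label{carry}
Suppose that there are $m\ge1$ and $\Theta>1$ such that $\rk(zo^m)=\Theta\rk(z)+O(1)$ for $z\in A^*$. Then $\cS$ is addable.
\end{lemma}

\begin{proof}
Let $\rk$ ignore padding symbols. The estimate remains true when $o^m$ is replaced by any block of length $m$. For a padded triple $\bo z$, let $\kappa(\bo z)=\rk(z_1)+\rk(z_2)-\rk(z_3)$. Then $\kappa(\bo{zw})=\Theta\kappa(\bo z)+O(1)$ for $|\bo w|=m$.

Read padded triples by blocks of length $m$, and let $\bo z$ be a prefix of a correct addition. Going backwards from the final value $\kappa=0$, we see that $\kappa(\bo z)$ is bounded. Let $\bo o=(o,o,o)$. By~\eqref{rank}, the integer sequence $(\kappa(\bo z\bo o^{mk}))_k$ satisfies a fixed linear recurrence, and its initial terms are bounded. So there are finitely many such sequences.

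The difference $\rk(z_iw_i)-\rk(z_io^{|w_i|})$ depends only on $w_i$ and on the state reached by $z_i$, with a special state for $z_i\in\#^*$. Hence the sequence and the three states determine the correct continuations of $\bo z$. The language of addition thus has finitely many quotients.
\end{proof}

The treatment of conjugates in the next proof goes back to Schmidt~\cite{Sch}; see also~\cite{RS}.

\begin{theorem}\label{thpisot}
Suppose that $L$ is exponential and that $\cS$ has the gap property. Then $\cS$ is addable or some power of $\theta$ is a Salem number.
\end{theorem}

\begin{proof}
By (T4) and Lemma~\ref{arith}, we can choose $m$ so that, with $\Theta=\theta^m$, each of the sequences $\su_q(mk)$ and $\sv(mk-1)$ is eventually constant or equivalent to some $ck^b\Theta^k$. Moreover, $\Theta$ is an algebraic integer that exceeds its other conjugates in modulus. Let $P$ be its minimal polynomial, and let $\sigma$ be the shift on sequences.

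Suppose that a sequence $r$ becomes a ray of step $Mm$ after refinement by $M$, and that $P(\sigma)r=o(\sv(mk))$. By Lemma~\ref{arith}, $P(\sigma)r$ becomes a ray up to sign, and this ray must be constant. So $P(\sigma)r$ is eventually periodic. This observation applies to $\su_q(mk)$ and $\sv(mk-1)$. Let $M$ be a common period for their images under $P(\sigma)$.

Consider an infinite word $\omega=z_0z_1\cdots$ with $1\le|z_0|\le m$ and $|z_i|=m$ for $i\ge1$. Let $q_i$ be the state reached by $z_0\cdots z_i$, and let $r_k=\rk(z_0\cdots z_k)$. Then $r_k=\sum_{i=0}^ka_i(k-i)$, where
\[
a_0(l)=\rk(z_0o^{ml}),\qquad a_i(l)=\sum_{|w|=m,\ w<z_i}\su_{q_{i-1}w}(ml)\quad(i\ge1).
\]
Therefore, for a fixed function $\gamma$ and uniformly in $\omega$,
\[
(P(\sigma)r)_k=\sum_{i=1}^k\gamma\big(q_{i-1},z_i,(k-i)\bmod M\big)+O(1).
\]
This is $O(k)$. If $\omega$ is ultimately periodic, then $r$ becomes a ray after refinement, because $\rk(z)$ is the value of the least word of $L$ not preceding $z$. So $P(\sigma)r$ is then bounded, by the observation. It follows that $\gamma$ sums to zero along every closed walk in the product of the DFA with a counter modulo $M$. Removing closed walks, we obtain
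\begin{equation}\label{unif}
P(\sigma)r=O(1)\quad\text{uniformly in $k$ and $\omega$.}
\end{equation}

Suppose that $\Theta$ is a Pisot number. The sequence $\epsilon=(\sigma-\Theta)r$ has bounded initial terms, and its image under $(P/(X-\Theta))(\sigma)$ is bounded. The roots of this polynomial lie in the open unit disk, so $\epsilon$ is uniformly bounded. By Lemma~\ref{carry}, $\cS$ is addable.

It remains to show that $\Theta$ has no conjugate $\lambda$ with $1<|\lambda|<\Theta$. Suppose otherwise. For ultimately periodic $\omega$, we have $r_k=\Tr(\xi\Theta^k)+O(1)$ for some $\xi\in\Q(\Theta)$. Let $\xi_\lambda$ be the image of $\xi$ under $\Theta\mapsto\lambda$. The sequence $\eta=(P/(X-\lambda))(\sigma)r$ satisfies $\eta_{k+1}-\lambda\eta_k=O(1)$ by~\eqref{unif}, and $\eta_k/\lambda^k$ tends to $P'(\lambda)\xi_\lambda$. So $\xi_\lambda=O(1)$ uniformly in $\omega$, and likewise $\xi=O(1)$. Also, $\xi$ is bounded below by a positive constant, since $r_k\ge\sv(mk)$.

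Fix such an $\omega$ and let $n\ge1$. By Lemma~\ref{arith}, $nr$ is a ray along some progression. On that progression, $nr_k=r'_{k+e}+O(1)$, where $e\in\Z$ and $r'$ comes from another ultimately periodic word. The dominant terms give $n\xi=\xi'\Theta^e$, and hence also $n\xi_\lambda=\xi'_\lambda\lambda^e$. So $\Theta^e\asymp n=O(|\lambda|^e)$, which is false for large $n$.
\end{proof}

Let $\beta$ be a Parry number, and let $U_j$ be the number of factors of length $j$ of the $\beta$-shift. The factors that do not begin with $0$ form the language of a system $\cS_\beta$, in which $\val(w_\ell\cdots w_0)=\sum_jw_jU_j$~\cite{BM}. Schmidt~\cite{Sch} proved that every nonnegative element of $\Q(\beta)$ has an eventually periodic $\beta$-expansion when $\beta$ is a Pisot number, and conjectured the same for Salem numbers.

\begin{theorem}\label{schmidt}
Suppose that $U$ satisfies the recurrence given by the minimal polynomial of $\beta$. Then $\cS_\beta$ satisfies $(R_1)$ if and only if every nonnegative element of $\Q(\beta)$ has an eventually periodic $\beta$-expansion.
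\end{theorem}

\begin{proof}
Let $\Pi\subseteq\Q(\beta)$ be the set of nonnegative numbers with an eventually periodic expansion. Write $U_j=\Tr(\gamma\beta^j)\sim\gamma\beta^j$. Summing a geometric series shows that every ray of step $h$ has the form $\Tr(\gamma\xi\beta^{hk})+\mathrm{const}$ with $\xi\in\Pi$. For $\val(uv^kw)$, the number $\xi$ is $\beta^{|uw|}$ times the value of $0.uv^\omega$. Conversely, if $\xi\in\Pi$ and $h$ is a period of its expansion, then the digits of $\xi\beta^{hk}$ before the radix point give such a ray for large $k$.

By Lemma~\ref{arith}, (G) therefore implies that $\Pi$ is closed under nonnegative differences. Conversely, this closure property makes the difference of two rays a translate of a ray after refinement, which gives (G).

If $\Pi$ is closed under nonnegative differences, then $\Pi\cup-\Pi$ is a $\Z[\beta,\beta^{-1}]$-module. It contains $1/(\beta^h-1)$ for all large $h$. For each $n\ge1$, there are $i$ and arbitrarily large $h$ with $\beta^i(\beta^h-1)\in n\Z[\beta]$. So the module contains $1/n$ and equals $\Q(\beta)$. We conclude by Proposition~\ref{nec} and Theorem~\ref{thexpo}.
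\end{proof}

For instance, the hypothesis holds for the Salem number $\beta\approx1.722$ with minimal polynomial $X^4-X^3-X^2-X+1$. Here the expansion of $1$ is $1(100)^\omega$, and $U=1,2,4,7,12,21,\ldots$

\section{Higher dimensions}\label{higher}

\subsection{Recovering addition in dimension 2}

\begin{lemma}\label{double}
If $L$ is exponential and the maps $n\mapsto2n$ and $n\mapsto3n$ are synchronized, then $\cS$ is addable.
\end{lemma}

\begin{proof}
Let $N$ bound the sizes of DFAs for the two graphs. Set $m=N!$ and $T(n)=\rk(\rep(n)o^m)$. For $b\in\{2,3\}$ and large $n$, pump a loop within the last $N$ letters of $\rep(n,bn)$ so as to add $m$ letters. This gives a pair $(n',bn')$ with $n'=T(n)+O(1)$ and $bn'=T(bn)+O(1)$. So $T(bn)=bT(n)+O(1)$.

It follows that $\hat T(n)=\lim_kT(2^kn)/2^k$ exists, equals $T(n)+O(1)$, and commutes with multiplication by $2$ and by $3$. It is nondecreasing, and $2^\Z3^\Z$ is dense in the positive reals. So $\hat T(n)=\Theta n$ for some $\Theta$.

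For any word $z$ of rank $n\ge1$, we have $T(n-1)\le\rk(zo^m)\le T(n)$, and only finitely many words have rank $0$. Hence $\rk(zo^m)=\Theta\rk(z)+O(1)$. Since $L$ is exponential, $\Theta>1$. Lemma~\ref{carry} applies.
\end{proof}

\begin{theorem}\label{thtwo}
If $\rho_f$ is $\Z$-regular for every automatic $f$ on $\N^2$, then $L$ is slender or $\cS$ is addable.
\end{theorem}

\begin{proof}
Let $\tau_f(s,t)$ be the number of factors of $f$ of size $(s,t)$ that occur both at some position $(p,0)$ and at some position $(p',q)$ with $q\ge1$. If $f'(x,y)=(f(x,y),\chi(y=0))$, then $\tau_f=\rho_{f'}-\rho_f$. So $\tau_f$ is $\Z$-regular for automatic $f$.

Suppose that $L$ is not slender. For suitable $m$ and $k_0$, the numbers $c_k=\sv(mk)$, $k\ge k_0$, are positive and congruent modulo $6$, and their gaps are strictly increasing. If $L$ is exponential, we also require that $c_{k+1}\ge10c_k$. These numbers form a recognizable set $X$. Let $\nu(t)$ be the least element of $X$ that is at least $t$.

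\emph{Step 1: subtracting from elements of $X$.} Let $f$ equal $2$ on the diagonal, $1$ on $X\times\{0\}$, and $0$ elsewhere. A factor at $(p,0)$ occurs higher up if and only if it contains no $1$. It meets the diagonal if and only if $p<t$, and it then determines $p$. So for $s,t\ge1$,
\[
\tau_f(s,t)=1+\Card\{p<t\colon[p,p+s)\cap X=\emptyset\}.
\]
Taking the difference in $t$, we see that the condition $[t,t+s)\cap X=\emptyset$ is recognizable. Hence $t\mapsto\nu(t)-t$ is synchronized.

In particular, the injective map $c_k\mapsto c_{k+1}-c_k$ is synchronized. By pumping, it changes the length of representations by a bounded amount. If $\sv(\ell)\asymp\ell^D$, the two lengths have orders $k$ and $k^{1-1/D}$. So $L$ is exponential. Now $x+y\in X$ holds if and only if $y=\nu(x)-x$ or $x=\nu(y)-y$. Thus this condition is recognizable.

\emph{Step 2: multiplying by $2$ and by $3$.} Let $a\in\{1,2\}$ and $b=a+1$. We assume that $y\mapsto ay$ is synchronized and prove that $y\mapsto by$ is synchronized. Consider the automatic sequence
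\[
f(x,y)=\big(\chi(x+ay\in X),\ \chi(x=y)\big).
\]
Let $t\ge1$, $s\ge t+b$ and $n=s+a(t-1)$. Let $w_p$ be the factor of length $n$ at $p$ of the characteristic word of $X$. Set $e_p=1$ if $w_p$ contains at least two $1$'s, and $e_p=0$ otherwise. In the first case, $w_p$ occurs only at $p$.

The factor of $f$ at $(p,q)$ is equivalent to the following data: the word $w_{p+aq}$, and the number $p-q$ if $-s<p-q<t$. We list the factors at positions $(p,0)$ that also occur higher up.
\begin{itemize}
\item Let $p<t$. We need $w_p=w_{p+bq}$ for some $q\ge1$. The elements of $X$ are congruent modulo $b$, so this holds exactly when $e_p=0$.
\item The positions $p\ge t$ with $e_p=0$ give $n+1$ factors, and all of them occur higher up.
\item Let $p\ge t$ and $e_p=1$. The only candidates are $(p-aq,q)$ with $1\le q\le p/a$, and we need $p-bq\notin(-s,t)$. If $p\ge t+b$, then $q=1$ works. Otherwise $-s<-p\le p-bq<t$, so no $q$ works.
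\end{itemize}
Hence $\tau_f(s,t)=n+1+\sum_{p<t}(1-e_p)+\sum_{p\ge t+b}e_p$. The sizes $(s,t+1)$ and $(s+a,t)$ have the same value $n=s+at$. So for $t\ge1$ and $s\ge t+4$,
\[
\tau_f(s,t+1)-\tau_f(s+a,t)=1-e_t-e_{t+b}.
\]
By (T3), the pairs for which this equals $-1$ form a recognizable set.

Suppose that $[t,t+b)\cap X=\emptyset$, and let $c=\nu(\nu(t)+1)\ge10t$. The value $-1$ is taken if and only if $s+bt>c$, and $c-bt\ge t+4$. So $t\mapsto c-bt$ is synchronized on the set of these $t$. We have $\nu(c-bt)=c$, so Step~1 shows that $t\mapsto bt$ is synchronized on this set. For any other $t\ge1$, the number $t+b$ belongs to the set. So multiplication by $b$ is synchronized.

We apply this with $a=1$, then with $a=2$, and conclude by Lemma~\ref{double}.
\end{proof}

\begin{runningexample}
For $a^*b^*$, the proof stops at Step~1. One of the two explicit sequences $f$ and $f'$ of that step has a factor complexity that is not $\Z$-regular. In particular, this system is not addable, although it satisfies $(R_1)$ by Theorem~\ref{thpoly}.
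\end{runningexample}

\subsection{Recovering addition in dimension 4}

\begin{proposition}\label{four}
If $\rho_f$ is $\Z$-regular for every automatic $f$ on $\N^4$, then $\cS$ is addable.
\end{proposition}

\begin{proof}
Let $f(\bo x)=\big(\chi(x_3=0),\chi(x_3=2\lfloor x_4/2\rfloor)\big)$ if $x_4$ is odd or $x_1<x_2<x_4$, and let $f(\bo x)=*$ otherwise. Let $f'(\bo x)=(f(\bo x),x_4\bmod2)$. At a size $(s_1,s_2,s_3,1)$ with positive entries, $\rho_{f'}-\rho_f$ counts the factors of $f$ that occur with both parities of $p_4$. These are the factors without $*$ that occur with $p_4$ even.

One can choose $p_1$ and $p_2$ so as to avoid $*$ if and only if $p_4\ge s_1+s_2$. The positions with $p_3>0$ then give $s_3+1$ factors. Those with $p_3=0$ give one factor for each even $p_4\in[s_1+s_2,s_3)$, and one more. So the difference in $s_3$ of $\rho_{f'}-\rho_f$ is
\[
1+\chi(s_3\text{ is even and }s_1+s_2\le s_3).
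\]
This condition is recognizable by (T3), and addition is first-order definable from it.
\end{proof}

\subsection{Slender languages in dimension 3}

Call a subset of $\N^e$ \emph{basic} if it is a Boolean combination of congruences on single variables and of inequalities $x_j\le c$ and $x_j-x_k\le c$. Basic sets are recognizable. The converse holds if $L$ is slender. Indeed, $\N$ is then thin, so for some $M$ the sequences $k\mapsto Mk+i$ are eventually rays of a common step. On a tuple of their representations, a DFA can only test the exponents and their differences against finitely many thresholds and moduli.

We often use the following remark. If a quantity is a sum of terms that are bounded below, then comparing it with a constant is a Boolean combination of such comparisons for the terms.

\begin{theorem}\label{ththree}
If $L$ is slender, then $(R_3)$ holds.
\end{theorem}

\begin{proof}
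Write $\langle n\rangle_R=\max(-R,\min(n,R))$. Let $f$ be automatic on $\N^3$. There is $M$ such that $f(\bo x)$ depends only on $\bo x\bmod M$ and on the numbers $\langle x_j\rangle_M$ and $\langle x_j-x_k\rangle_M$. Every factor thus occurs at a \emph{normal} position $\bo p$, that is, one with $\min_jp_j<2M$.

Let $R=50M$. The sizes with two coordinates less than $R$ lie on finitely many lines. On each of them, $\rho_f$ counts a Presburger definable set of lexicographically least occurrences, and Lemma~\ref{presb} applies. So we assume that at least two of the $s_j$ are at least $R$, and we show that $\rho_f$ is a counting function there.

\emph{Step 1: templates and tame conditions.} A \emph{template} is a rule that computes a letter $F(\bo i)$, for $\bo i$ in the box, from $\bo i\bmod M$, the three numbers $\langle i_j\rangle_R$, and some further data. The $l$-th \emph{corner datum} is $\langle s_l-i_l\rangle_R$, and it is available only when the two other coordinates of $\bo i$ are less than $R$.
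\begin{itemize}
\item A \emph{free} template uses the three corner data.
\item A \emph{$(j,k)$-template} has a parameter $a\in\N$. It uses $\langle i_j-i_k-a\rangle_R$ and the corner datum of the third index.
\end{itemize}
There are finitely many templates. A normal position $\bo p$ is \emph{simple} if its factor is given by a free template, or by a $(j,k)$-template with $a=p_k-p_j\ge0$.

A condition on $(\bo p,\bo s)$ is \emph{tame} if it is a Boolean combination of congruences on single variables and of comparisons of $p_j$, $s_j$, $p_j-p_k$ or $p_j+s_j-p_k$ with constants. For fixed $\bo t$, the equality of the factors at $\bo p$ and $\bo p+\bo t$ is tame. So is the agreement of the factor at $\bo p$ with a given template, with $a=p_k-p_j$ where relevant.

To see this, fix all residues. The existence of a point $\bo x=\bo p+\bo i$ of disagreement is a disjunction of systems of difference constraints. Such a system is solvable if and only if it has no negative cycle. A cycle compares a lower bound for one coordinate with an upper bound for one coordinate. Up to constants, lower bounds are $0$ or $p_j$, and upper bounds are $0$, $p_k$ or $p_k+s_k$. The finitely many points near the three corners are tested by direct substitution.

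A tame set of normal positions is a finite union of sets that are basic in suitable coordinates. Indeed, fix the order of the coordinates, say $p_1\le p_2\le p_3$, and the value of $p_1$. Let $a=p_2-p_1$ and $b=p_3-p_2$. By the remark above, it suffices to use
\[
(b,a+b)\ \text{ if }a+b\le s_1,\qquad(s_1-a,b)\ \text{ if }a\le s_1<a+b,\qquad(a,b)\ \text{ if }s_1<a.
\]
So the number of its elements for each $\bo s$, if finite, is a counting function.

\emph{Step 2: two distant normal positions with the same factor are simple.} Let $F$ occur at the normal positions $\bo p$ and $\bo p+\bo t$. Write $\bo x=\bo p+\bo i$ and $\bo x'=\bo x+\bo t$, and let $\bo e_j$ be the unit vectors. A \emph{jump} in a direction $\bo e$ is a pair of points $\bo i$ and $\bo i+M\bo e$ of the box at which $F$ differs. If $i_3\ge M$, a jump in direction $\bo e_3$ forces $x_3$ to be within $2M$ of $x_1$ or $x_2$, and likewise for $\bo x'$.

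Suppose that $|t_3-t_1|$ and $|t_3-t_2|$ exceed $20M$. We claim that there is no jump in direction $\bo e_3$ with $i_3\ge R$ and $\max(i_1,i_2,s_3-i_3)\ge R$. Otherwise, up to exchanging the indices $1$ and $2$, we have $|x_3-x_1|\le2M$ and $|x'_3-x'_2|\le2M$. Then $|x'_3-x'_1|$ and $|x_3-x_2|$ exceed $18M$. Translate the pair by $\pm5M(\bo e_2+\bo e_3)$. As seen from $\bo x'$ it remains a jump, and as seen from $\bo x$ it is no longer one. The same contradiction arises with $\pm5M(\bo e_1+\bo e_3)$, the two occurrences being exchanged. One of these four translations stays in the box. If $i_1\ge5M$ or $i_2\ge5M$, we use a minus sign. Otherwise $s_3-i_3\ge R$, one of $s_1,s_2$ is at least $R$, and we use a plus sign. This proves the claim.

If all three differences $|t_j-t_k|$ exceed $20M$, then the claim holds in all three directions, and $F$ is given by a free template.

Suppose next that $|t_1-t_2|\le20M$ and $|t_3-t_1|>200M$. The claim applies to $\bo e_3$. For $j\in\{1,2\}$, there is no jump in direction $\bo e_j$ with $i_j\ge R$ and $|x_1-x_2|\ge R$, since it would force $|t_3-t_j|\le4M$. There is no jump in direction $\bo e_1+\bo e_2$ with $i_1,i_2\ge R$ and $|x_1-x_2|<R$, since it would force $|x_3-x_1|\le52M$ and $|x'_3-x'_1|\le72M$. Two points with the same data for a $(1,2)$-template or $(2,1)$-template are joined by steps of these kinds. So $\bo p$ is simple.

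Up to permuting the indices, the only remaining case is that all $|t_j-t_k|\le220M$. By normality, we then have $|t_j|\le222M$ for all $j$.

Consequently, a factor with no simple occurrence has all its normal occurrences within a bounded distance of each other. Being the lexicographically least normal occurrence of such a factor is thus a tame condition. By Step~1, the number of these factors is a counting function.

\emph{Step 3: the factors with a simple occurrence.} Describe each of them by a template and a parameter $a$. We take $a=0$ for free templates. For $(j,k)$-templates we require $a<s_j+R$, since larger parameters reduce to free templates. We first show that, for each template, the set of $(a,\bo s)$ realized at a simple position is recognizable. For free templates, this follows from Step~1. Consider then a $(1,2)$-template.

Suppose that $p_3>p_2+4R$. Any point $\bo x$ can be moved to a point with $x_1,x_2\le p_2+3R$ without changing its template data. To do so, repeatedly lower the larger of $x_1,x_2$ by $M$ if $|x_1-x_2|\ge R+M$, and lower both otherwise. At the new point, $f$ is unchanged when a large multiple of $M$ is added to $x_3$. After this addition, $f$ has the same value at the new point and at the old one. So the same factor occurs with $p_3$ arbitrarily large. For such $p_3$, the tame condition involves only its residue, and is basic in $(a,\bo s)$ once $p_1<2M$ is fixed.

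Suppose that $p_3\le p_2+4R$, and fix the value of $\min_jp_j$. Let $b=p_3-p_1$. The quantities
\[
p_1+s_1-p_3=(s_1-a)+(a-b)\quad\text{and}\quad p_2+s_2-p_3=s_2+(a-b)
\]
are sums of terms bounded below. So, up to constants, the tame condition compares $b$ only with $0$, $a$, $-s_3$ and $a-s_3$. Eliminating $b$ leaves a basic condition on $(a,\bo s)$.

Next, the equality of the factors given by two templates, with parameters $a$ and $a'$, is a basic condition on $(a,a',\bo s)$. Split the box according to $\bo i\bmod M$ and the $\langle i_j\rangle_R$. Each piece is a product of three arithmetic progressions with bounded first terms.
\begin{itemize}
\item If a corner datum is available, the piece is a line, and its variable is compared only with $0$, $\pm a$, $\pm a'$ and one side length.
\item Otherwise, suppose that the templates use the same pair $\{j,k\}$, or that one of them is free. Only the variable $i_j-i_k$ matters. Up to constants, it is compared with $0$, $s_j$, $-s_k$, $\pm a$ and $\pm a'$.
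\item Finally, suppose that they use different pairs, say $\{1,3\}$ and $\{2,3\}$. They agree on the piece if and only if the first does not depend on $i_1$, the second does not depend on $i_2$, and they agree when $i_1$ and $i_2$ are least. The last test is on a line. By the cycle criterion, each of the first two only compares its parameter with $0$ and with the side lengths, and the side lengths with constants.
\end{itemize}
We can therefore select the least description of each factor in a recognizable way, and count the selected descriptions by (T2).
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{explicit}]
Addable systems satisfy every $(R_d)$ by~\cite[Section~7.4]{CCS}. Adding a dummy coordinate and fixing the corresponding size to $1$ shows that $(R_{d+1})$ implies $(R_d)$, and the same holds with $\Z$-regularity.

The first item of Theorem~\ref{main} follows from Proposition~\ref{nec} and Theorems~\ref{thpoly} and~\ref{thexpo}. The second follows from Theorems~\ref{thtwo} and~\ref{ththree}, and the third from Proposition~\ref{four}. All the necessary conditions were derived from $\Z$-regularity alone. Theorem~\ref{explicit} follows from the first item and Theorems~\ref{thpoly} and~\ref{thpisot}.
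\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGR} F. Abu Zaid, E. Gr\"adel, F. Reinhardt. Advice automatic structures and uniformly automatic classes. CSL 2017.
\bibitem{BR} J. Berstel, C. Reutenauer. \emph{Noncommutative Rational Series with Applications}. Cambridge University Press, 2011.
\bibitem{BM} A. Bertrand-Mathis. Comment \'ecrire les nombres entiers dans une base qui n'est pas enti\`ere. \emph{Acta Math. Hungar.} 54, 1989.
\bibitem{BH} V. Bruy\`ere, G. Hansel. Bertrand numeration systems and recognizability. \emph{Theoret. Comput. Sci.} 181, 1997.
\bibitem{Bu} J. R. B\"uchi. On a decision method in restricted second order arithmetic. In \emph{Logic, Methodology and Philosophy of Science}, 1962.
\bibitem{CCDO} O. Carton, J.-M. Couvreur, M. Delacourt, N. Ollinger. Linear recurrence sequence automata and the addition of abstract numeration systems. arXiv:2406.09868.
\bibitem{Ca96} J. Cassaigne. Special factors of sequences with linear subword complexity. In \emph{Developments in Language Theory II}, 1996.
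\bibitem{Ca97} J. Cassaigne. Complexit\'e et facteurs sp\'eciaux. \emph{Bull. Belg. Math. Soc.} 4, 1997.
\bibitem{CCS} \'E. Charlier, C. Cisternino, M. Stipulanti. Regular sequences and synchronized sequences in abstract numeration systems. arXiv:2012.04969.
\bibitem{CR} \'E. Charlier, N. Rampersad. The growth function of $S$-recognizable sets. \emph{Theoret. Comput. Sci.} 412, 2011.
\bibitem{CRS} \'E. Charlier, N. Rampersad, J. Shallit. Enumeration and decidable properties of automatic sequences. \emph{Internat. J. Found. Comput. Sci.} 23, 2012.
\bibitem{DHS} F. Durand, B. Host, C. Skau. Substitutional dynamical systems, Bratteli diagrams and dimension groups. \emph{Ergodic Theory Dynam. Systems} 19, 1999.
\bibitem{FS} Ch. Frougny, B. Solomyak. On representation of integers in linear numeration systems. In \emph{Ergodic Theory of $\Z^d$ Actions}, 1996.
\bibitem{GSS} D. Go\v c, L. Schaeffer, J. Shallit. Subword complexity and $k$-synchronization. arXiv:1206.5352.
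\bibitem{KRSZ} A. Kruckman, S. Rubin, J. Sheridan, B. Zax. A Myhill--Nerode theorem for automata with advice. arXiv:1210.2462.
\bibitem{LR} P. Lecomte, M. Rigo. Numeration systems on a regular language. \emph{Theory Comput. Syst.} 34, 2001.
\bibitem{MPR} A. Massuir, J. Peltom\"aki, M. Rigo. Automatic sequences based on Parry or Bertrand numeration systems. arXiv:1810.11081.
\bibitem{PS} G. P\u aun, A. Salomaa. Thin and slender languages. \emph{Discrete Appl. Math.} 61, 1995.
\bibitem{PeS} J. Peltom\"aki, V. Salo. Automatic winning shifts. \emph{Inform. and Comput.} 285, 2022.
\bibitem{RM} M. Rigo, A. Maes. More on generalized automatic sequences. \emph{J. Autom. Lang. Comb.} 7, 2002.
\bibitem{RS} M. Rigo, W. Steiner. Abstract $\beta$-expansions and ultimately periodic representations. \emph{J. Th\'eor. Nombres Bordeaux} 17, 2005.
\bibitem{RSW} M. Rigo, M. Stipulanti, M. A. Whiteland. On extended boundary sequences of morphic and Sturmian words. arXiv:2206.15319.
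\bibitem{Sch} K. Schmidt. On periodic expansions of Pisot numbers and Salem numbers. \emph{Bull. London Math. Soc.} 12, 1980.
\bibitem{Sm} T. Smith. A characterization of morphic words with polynomial growth. arXiv:1903.09905.
\bibitem{SYZS} A. Szilard, S. Yu, K. Zhang, J. Shallit. Characterizing regular languages with polynomial densities. MFCS 1992.
\bibitem{W} K. Woods. Presburger arithmetic, rational generating functions, and quasi-polynomials. \emph{J. Symb. Log.} 80, 2015.
\end{thebibliography}
\end{document}
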